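\documentclass[11pt]{article}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\numberwithin{equation}{section}
\newcommand{\g}{\mathfrak g}
\newcommand{\CC}{\mathbb C}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\ol}{\overline}

\title{\bf ON EXACT FORMS OVER QUANTUM BOUNDED SYMMETRIC DOMAINS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

An irreducible bounded symmetric domain, in its Harish-Chandra realization,
lies in the component $\g_{-1}$ of a graded simple complex Lie algebra
$\g=\g_{-1}\oplus\g_0\oplus\g_1$. The polynomials and the polynomial 1-forms
on $\g_{-1}$ are dual to two generalized Verma modules $V$ and $W$, and the
differential is adjoint to a morphism $W\to V$.

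S.~Sinel'shchikov and L.~Vaksman \cite{SV} took this description as the
definition in the quantum case. It gives an algebra $A=\CC[\g_{-1}]_q$, a
bimodule $\Lambda^1=\bigwedge^1(\g_{-1})_q$, a derivation
$\partial:A\to\Lambda^1$, and their antiholomorphic counterparts. The main
result of \cite{SV} (Proposition~6 and Remark~7 there) is that the exact
forms generate:
\begin{equation}\label{main}
A\cdot\partial A=\partial A\cdot A=\Lambda^1,\qquad
\ol A\cdot\ol\partial\,\ol A=\ol\partial\,\ol A\cdot\ol A=\ol\Lambda{}^1 .
\end{equation}
The five covariant differential calculi of that paper, and with them its
Dolbeault complexes, rest on \eqref{main}.

The aim of this note is to obtain \eqref{main} directly from the defining
relations. Each equality in \eqref{main} says that a certain map, such as
$W\to V\otimes V$, is injective. We write down a left inverse,
\begin{equation}\label{inverse}
\xi v\otimes x\ \longmapsto\ \sum \xi'\,s\bigl(S(\xi'')x\bigr),
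\end{equation}
where $v$ generates $V$, $S$ is the antipode, and the linear map $s:V\to W$ is
read off from the Serre relations. The proof is in Section~\ref{images}. The
only theorem it quotes is the triangular decomposition of $U_q\g$.

The proof in \cite{SV} starts from a Poincar\'e--Birkhoff--Witt basis adapted
to a factorization of the longest element of the Weyl group. It deduces that
$W$ is a cofree comodule, uses the simplicity of the top component of $W$, and
ends with a minimal degree argument. The later account \cite{SSV} is built on
the same bases; see also the book \cite{V}. For compact flag manifolds, related
results are due to I.~Heckenberger and S.~Kolb \cite{HK}, who use the
simplicity of the same component, and to T.~Tanisaki \cite{T}, who works with
root vectors. The closest general framework is that of J.~Benner \cite{B}.
There the above injectivity is an axiom of a codifferential calculus, and
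equivariant calculi are classified under a faithful flatness assumption. Our
proof needs no root vectors, no freeness or flatness over a parabolic
subalgebra, no simplicity, and no induction on the degree.

Formulae of the shape \eqref{inverse} are classical. They invert the canonical
maps in the theory of Hopf modules of M.~Takeuchi \cite{Tak} and
H.-J.~Schneider \cite{Sch}. It is also well known that Serre relations can be
read as integrability conditions on a highest weight vector. What appears to be
new is that these two remarks together suffice for \eqref{main}. All the
objects considered below were introduced in \cite{SV}.

\section{Quantum universal enveloping algebras}

Let $\g$ be a simple complex Lie algebra with Cartan subalgebra $\mathfrak h$,
simple roots $\alpha_1,\dots,\alpha_l$, simple coroots $H_i$ and Cartan matrix
$a_{ik}=\alpha_k(H_i)$. Put $Q_+=\sum\mathbb Z_+\alpha_i$. Fix $q\in(0,1)$ and
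set $q_i=q^{(\alpha_i,\alpha_i)/2}$. Let $\alpha_{j_0}$ be the simple root
that defines the grading of $\g$. Throughout, the indices $i,k$ are arbitrary,
while \emph{the index $j$ is always different from $j_0$}.

The algebra $U=U_q\g$ has generators $E_i,F_i,K_i^{\pm1}$. The $K_i$ commute,
and
\begin{gather*}
K_iE_k=q_i^{a_{ik}}E_kK_i,\qquad K_iF_k=q_i^{-a_{ik}}F_kK_i,\qquad
[E_i,F_k]=\delta_{ik}\frac{K_i-K_i^{-1}}{q_i-q_i^{-1}},\\
\Sigma_{ik}:=\sum_{r=0}^{1-a_{ik}}(-1)^r
\begin{bmatrix}1-a_{ik}\\ r\end{bmatrix}_{q_i}
F_i^{1-a_{ik}-r}F_kF_i^{r}=0\qquad(i\ne k).
\end{gather*}
The $E_i$ satisfy the same Serre relations. The Hopf structure is given by
\[
\Delta(E_i)=E_i\otimes1+K_i\otimes E_i,\quad
\Delta(F_i)=F_i\otimes K_i^{-1}+1\otimes F_i,\quad
\Delta(K_i)=K_i\otimes K_i .
\]
We write $\Delta(\xi)=\sum\xi'\otimes\xi''$ and denote the counit and the
antipode by $\varepsilon$ and $S$. With the opposite comultiplication
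$\Delta^{op}$, the algebra $U$ is a Hopf algebra with antipode $S^{-1}$.

Let $B$ be the subalgebra generated by the $K_i^{\pm1}$ and all the $F_i$, and
let $B_0$ be the one generated by the $K_i^{\pm1}$ and the $F_j$. Both are Hopf
subalgebras for $(\Delta,S)$ and for $(\Delta^{op},S^{-1})$.

Let $U^-$, $U^0$, $U^+$ be the subalgebras generated by the $F_i$, the
$K_i^{\pm1}$ and the $E_i$. The \emph{triangular decomposition}
\cite[Theorem 4.21]{J} states that the multiplication
$U^-\otimes U^0\otimes U^+\to U$ is bijective, that $U^0$ is the algebra of
Laurent polynomials in the $K_i$, and that $U^\pm$ are defined by the Serre
relations. In particular $U\simeq B\otimes U^+$, and $B$ is defined by those of
the above relations that contain no $E_i$.

\section{Generalized Verma modules}

Let $\lambda\in\mathfrak h^*$ satisfy $\lambda(H_j)\in\mathbb Z_+$. The
$U$-module $V(\lambda)$ has one generator $v_\lambda$ and the relations
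\begin{equation}\label{verma}
E_iv_\lambda=0,\qquad K_iv_\lambda=q_i^{\lambda(H_i)}v_\lambda,\qquad
F_j^{\lambda(H_j)+1}v_\lambda=0 .
\end{equation}
It equals $U^-v_\lambda$. So it is graded by weights lying in $\lambda-Q_+$,
and its weight spaces are finite dimensional. Set
\[
V=V(0),\quad v=v_0,\quad u=F_{j_0}v;\qquad
W=V(-\alpha_{j_0}),\quad w=v_{-\alpha_{j_0}} .
\]
The last relation in \eqref{verma} reads $F_j^{1-a_{jj_0}}w=0$ in $W$. On the
other hand, for arbitrary linear operators $F_i$ and a vector $e$,
\begin{equation}\label{serre}
F_je=0\quad\Longrightarrow\quad
\Sigma_{jj_0}e=F_j^{1-a_{jj_0}}F_{j_0}e .
\end{equation}
The vector $u$ has weight $-\alpha_{j_0}$ and is killed by the $E_i$. By
\eqref{serre} with $e=v$, it satisfies the remaining relations of $w$ as well.
Hence there is a morphism
\[
\delta:W\to V,\qquad \delta w=u .
\]

\section{From comodules to bimodules}

In this section $U$ acts on tensor products of the modules $V(\lambda)$ through
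$\Delta^{op}$. The relations \eqref{verma} involve only the Hopf subalgebra
generated by $E_i,K_i^{\pm1},F_j$, and this subalgebra acts on $v$ by the
counit. Therefore there are morphisms
\[
\begin{aligned}
\Delta^L&:V(\lambda)\to V\otimes V(\lambda), &
v_\lambda&\mapsto v\otimes v_\lambda,\\
\Delta^R&:V(\lambda)\to V(\lambda)\otimes V, &
v_\lambda&\mapsto v_\lambda\otimes v,
\end{aligned}
\]
and $V\to\CC$, $v\mapsto1$. They make $V$ a coalgebra and $V(\lambda)$ a
bicomodule, since each axiom equates two morphisms that agree on the generator.
For the same reason $F_{j_0}(v\otimes v)=u\otimes v+v\otimes u$ implies
\begin{equation}\label{leibniz}
\Delta^L\delta=(\delta\otimes\id)\Delta^R+(\id\otimes\delta)\Delta^L .
\end{equation}

Let $\Gamma_\lambda$ be the direct sum of the duals of the weight spaces of
$V(\lambda)$, with the action $(\xi f)(x)=f(S(\xi)x)$.\footnote{In \cite{SV}
the dual is taken with respect to a coarser grading. The two duals coincide; see
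the Appendix.} Put
\[
A=\Gamma_0,\qquad \Lambda^1=\Gamma_{-\alpha_{j_0}},\qquad
\partial=\delta^*:A\to\Lambda^1 .
\]
An algebra, a bimodule or a derivation is called \emph{covariant} if its
structure maps are $U$-linear, where $U$ now acts on tensor products through
$\Delta$. Take adjoints and use $\Delta^{op}S=(S\otimes S)\Delta$. Then $A$
becomes a covariant algebra and each $\Gamma_\lambda$ a covariant $A$-bimodule.
By \eqref{leibniz}, $\partial$ is a covariant derivation. Explicitly, for
$f,g\in A$ and $\xi\in B$,
\begin{equation}\label{products}
(\partial g\cdot f)(\xi w)=\sum f(\xi'v)\,g(\xi''u),\qquad
(f\cdot\partial g)(\xi w)=\sum f(\xi''v)\,g(\xi'u).
\end{equation}

Interchanging $E_i$ with $F_i$ and changing the signs of the weights in these
definitions, one gets the antiholomorphic objects $\ol A$, $\ol\Lambda{}^1$,
$\ol\partial$.

\section{Exact forms generate}\label{images}

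Call a vector $e$ of a $B$-module a \emph{vacuum vector} if $K_ie=e$ and
$F_je=0$ for all $i$ and $j$.

\begin{lemma}\label{universal}
For every vacuum vector $e$ of a $B$-module $N$ there is a $B$-linear map
$V\to N$ with $v\mapsto e$.
\end{lemma}

\begin{proof}
Let $M$ be the $U$-module with generator $m$ and relations $E_im=0$, $K_im=m$.
Since $U\simeq B\otimes U^+$, we have $M\simeq B/\sum B(K_i-1)$. The $E_i$ kill
$F_jm$, so $UF_jm=BF_jm$. Thus, as a $B$-module,
\[
V=M\Big/\sum UF_jm\ \simeq\ B\Big/\Bigl(\sum B(K_i-1)+\sum BF_j\Bigr).\qedhere
\]
\end{proof}

\begin{lemma}\label{section}
There is a $B_0$-linear map $s:V\to W$ with $s(u)=w$.
\end{lemma}

\begin{proof}
Let $N=\CC e\oplus W$ be the direct sum of the trivial $B_0$-module and the
$B_0$-module $W$. Let $F_{j_0}$ act on $N$ by the new rule
\[
e\mapsto w,\qquad W\to 0 .
\]
We check that $N$ becomes a $B$-module. Only the relations containing $F_{j_0}$
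are in question. Those with the $K_i$ hold because $w$ has weight
$-\alpha_{j_0}$. A monomial containing $F_{j_0}$ kills $W$, and a monomial
containing it at least twice kills $N$. The Serre elements containing $F_{j_0}$
exactly once are $\pm\Sigma_{jj_0}$, and by \eqref{serre}
\[
\Sigma_{jj_0}e=F_j^{1-a_{jj_0}}w=0 .
\]
Now Lemma~\ref{universal} gives a $B$-linear map $V\to N$ with $v\mapsto e$,
and so $u\mapsto w$. Let $s$ be its composition with the $B_0$-linear
projection $N\to W$.
\end{proof}

\begin{proposition}\label{theorem}
The equalities \eqref{main} hold.
\end{proposition}

\begin{proof}
By \eqref{products}, the map $A\otimes A\to\Lambda^1$,
$f\otimes g\mapsto\partial g\cdot f$, is adjoint to
\[
\Phi:W\to V\otimes V,\qquad \Phi(\xi w)=\sum\xi'v\otimes\xi''u\qquad(\xi\in B).
\]
The map $\Phi$ preserves weights, and the weight spaces of $W$ and $V\otimes V$
are finite dimensional. So $\partial A\cdot A=\Lambda^1$ will follow if $\Phi$
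is injective.

Give the space $\Hom(V,W)$ of all linear maps its usual $B$-module structure
$\xi\triangleright t=\sum\xi'\,t\,S(\xi'')$. Since $s$ is $B_0$-linear,
$\eta\triangleright s=\varepsilon(\eta)s$ for $\eta\in B_0$. Thus $s$ is a
vacuum vector, and by Lemma~\ref{universal} the map
\[
\Psi:V\otimes V\to W,\qquad
\Psi(\xi v\otimes x)=(\xi\triangleright s)(x)\qquad(\xi\in B,\ x\in V)
\]
is well defined. By the antipode axiom,
\[
\Psi\Phi(\xi w)=\sum\xi'\,s\bigl(S(\xi'')\xi'''u\bigr)=\xi\,s(u)=\xi w .
\]
Hence $\Psi\Phi=\id$, and $\Phi$ is injective.

By \eqref{products}, the same argument with $(\Delta^{op},S^{-1})$ in place of
$(\Delta,S)$ gives $A\cdot\partial A=\Lambda^1$. Of the comultiplication we
used only that $B$ and $B_0$ are Hopf subalgebras. So the two lemmas and this
proof remain valid when $E_i$ and $F_i$ are interchanged and the weights change
sign. This gives the antiholomorphic equalities.
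\end{proof}

This completes the proof of the main result. The freeness of $\Lambda^1$, from
whose dual form the argument of \cite{SV} starts, now comes out as a
by-product. Let $V_{-r}$ be the span of the vectors $F_{i_1}\cdots F_{i_p}v$ in
which $F_{j_0}$ occurs exactly $r$ times.

\begin{corollary}\label{free}
Let $\{z_a\}$ be a basis of the subspace of $A$ dual to $V_{-1}$. Then
$\{\partial z_a\}$ is a basis of $\Lambda^1$ both as a right and as a left
$A$-module.
\end{corollary}

\begin{proof}
Let $B$ act on tensor products through $\Delta$. The space
$L=V_{\le-1}/V_{\le-2}\simeq V_{-1}$ is a $B$-module, and $\Phi$ induces a
$B$-linear map $\Phi_1:W\to V\otimes L$. Its adjoint is
$f\otimes z\mapsto\partial z\cdot f$, so we must show that $\Phi_1$ is
bijective.

The map $s$ constructed above kills $V_{\le-2}$. Hence $\Psi$ kills
$V\otimes V_{\le-2}$, and $\Phi_1$ is injective. The image of $\Phi_1$ is a
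submodule. It contains $v\otimes L$, since $V_{-1}=B_0u$ and
$\Phi(\eta w)=v\otimes\eta u$ for $\eta\in B_0$. So it contains every
$\xi v\otimes x=\sum\xi'\bigl(v\otimes S(\xi'')x\bigr)$. For the left module,
use $(\Delta^{op},S^{-1})$.
\end{proof}

\section{The quantum disc}

Let $\g=\mathfrak{sl}_2$ and $q_1=q$. The modules $V$ and $W$ have bases
$\{F^nv\}$ and $\{F^nw\}$, and $s(F^nv)=\delta_{n1}w$. Here
\[
\Phi(Fw)=q^2\,Fv\otimes Fv+v\otimes F^2v,\qquad
F\triangleright s=(Fs-sF)K .
\]
So $\Psi$ sends the first summand of $\Phi(Fw)$ to $Fw$ and the second to zero.

Define $z\in A$ by $z(F^nv)=\delta_{n1}$. By \eqref{products}, the forms
$\partial z\cdot z$ and $z\cdot\partial z$ take the values $q^2$ and $1$ on
$Fw$, and they vanish on the other basis vectors. This is the familiar relation
$\partial z\cdot z=q^2z\cdot\partial z$.

\section{Differential calculi of order one}

This section and the next derive from Proposition~\ref{theorem} the
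consequences drawn in \cite[Sections 13--15]{SV}. These steps are formal, and
no novelty is claimed for them.

A \emph{covariant differential calculus of order one} over a covariant algebra
$\mathcal F$ is a covariant bimodule $M$ with a covariant derivation
$d:\mathcal F\to M$ such that $M=\mathcal F\cdot d\mathcal F\cdot\mathcal F$.

The definition of the algebra of all polynomials uses the universal R-matrix.
Let $X,X'$ be weight $U$-modules whose weights lie in cones of the form
$\nu+Q_+$. Let $Y,Y'$ be weight $U$-modules whose weights lie in cones of the
form $\nu-Q_+$. The R-matrix defines $U$-linear maps
$\check R_{Y,X}:Y\otimes X\to X\otimes Y$. They are natural in $X$ and $Y$,
reduce to the flip when either module is trivial, and satisfy
\[
\begin{aligned}
\check R_{Y\otimes Y',X}&=(\check R_{Y,X}\otimes\id)(\id\otimes\check R_{Y',X}),\\
\check R_{Y,X\otimes X'}&=(\id\otimes\check R_{Y,X'})(\check R_{Y,X}\otimes\id)
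\end{aligned}
\]
(see \cite{Dr} and \cite[Chapter 32]{L}). It follows that if $X$ and $Y$ are
covariant algebras, then so is $X\otimes Y$ with the product
\begin{equation}\label{braided}
(x\otimes y)(x'\otimes y')=x\cdot\check R(y\otimes x')\cdot y' .
\end{equation}
It contains $X$ and $Y$ as subalgebras \cite[Section 9.2]{Maj}. The same formula
makes the tensor product of a covariant $X$-bimodule and a covariant
$Y$-bimodule, with weights as above, a covariant bimodule over $X\otimes Y$.

If $D$ is a covariant derivation of $X$, then
$(D\otimes\id)\check R=\check R(\id\otimes D)$ by naturality. So
\eqref{braided} shows that $D\otimes\id$ is a covariant derivation of
$X\otimes Y$. Derivations of $Y$ extend in the same way.

Now put
\[
\mathrm{Pol}=A\otimes\ol A,\quad
\Omega^{(1,0)}=\Lambda^1\otimes\ol A,\quad
\Omega^{(0,1)}=A\otimes\ol\Lambda{}^1,\quad
\Omega^1=\Omega^{(1,0)}\oplus\Omega^{(0,1)} .
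\]
We keep the letters $\partial$, $\ol\partial$ for the derivations
$\partial\otimes\id$, $\id\otimes\ol\partial$ of $\mathrm{Pol}$, and set
$d=\partial+\ol\partial$.

\begin{corollary}\label{five}
The pairs $(\Lambda^1,\partial)$ over $A$, $(\ol\Lambda{}^1,\ol\partial)$ over
$\ol A$, and $(\Omega^{(1,0)},\partial)$, $(\Omega^{(0,1)},\ol\partial)$,
$(\Omega^1,d)$ over $\mathrm{Pol}$ are covariant differential calculi of order
one.
\end{corollary}

\begin{proof}
Only the generation property remains to be checked. For the first two pairs it
is Proposition~\ref{theorem}. That proposition also gives
$\Omega^{(1,0)}=A\cdot\partial A\cdot\ol A$ and
$\Omega^{(0,1)}=A\cdot\ol\partial\,\ol A\cdot\ol A$, which settles the next
two. Finally, $d=\partial$ on $A$ and $d=\ol\partial$ on $\ol A$, so
$\mathrm{Pol}\cdot d\,\mathrm{Pol}\cdot\mathrm{Pol}$ contains both summands of
$\Omega^1$.
\end{proof}

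\section{Higher forms and Dolbeault complexes}

Every covariant calculus $(M,d)$ of order one over $\mathcal F$ extends to a
covariant differential graded algebra that has $\mathcal F$ and $M$ in degrees
$0$ and $1$ and is generated by them. This algebra is universal: a morphism
from $(\mathcal F,M,d)$ to the part of degree at most one of a differential
graded algebra extends to it uniquely (see \cite{M} and
\cite[pp.~463--464]{KS}). So Corollary~\ref{five} yields five covariant
differential graded algebras. Let $\ol\Lambda$ and $\Omega^{(0,*)}$ be those
that come from $\ol\Lambda{}^1$ and $\Omega^{(0,1)}$.

The weights of $\ol\Lambda$ lie in $-Q_+$. Hence \eqref{braided} and
$\id\otimes\ol\partial$ make $A\otimes\ol\Lambda$ a covariant differential
graded algebra. Universality gives morphisms $\ol\Lambda\to\Omega^{(0,*)}$ and
$\Omega^{(0,*)}\to A\otimes\ol\Lambda$, and therefore maps
\[
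A\otimes\ol\Lambda\ \longrightarrow\ \Omega^{(0,*)}\ \longrightarrow\
A\otimes\ol\Lambda ,
\]
the first of which is multiplication. Their composition is the identity. The
first map is onto, because $\ol A\cdot A\subset A\cdot\ol A$ and
$\ol\Lambda{}^1\cdot A\subset A\cdot\ol\Lambda{}^1$. Thus
$\Omega^{(0,*)}=A\otimes\ol\Lambda$.

Let $\mu\in\mathfrak h^*$ satisfy $\mu(H_j)\in\mathbb Z_+$. Then
$\Gamma_\mu\otimes_A\Omega^{(0,*)}=\Gamma_\mu\otimes\ol\Lambda$ is a covariant
bimodule over $\Omega^{(0,*)}$ by \eqref{braided}. The operator
$\ol\partial_\mu=\id\otimes\ol\partial$ is $U$-linear and has square zero. By
the naturality of $\check R$ it obeys the graded Leibniz rule on both sides. In
particular, it commutes with both actions of $A$. This gives the Dolbeault
complex of \cite{SV}:
\[
0\to\Gamma_\mu\otimes\ol A\xrightarrow{\ \ol\partial_\mu\ }
\Gamma_\mu\otimes\ol\Lambda{}^1\xrightarrow{\ \ol\partial_\mu\ }
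\Gamma_\mu\otimes\ol\Lambda{}^2\xrightarrow{\ \ol\partial_\mu\ }\cdots
\]

\section{Concluding notes}

The proof of \eqref{main} applies Lemma~\ref{universal} twice, first to
$\CC e\oplus W$ and then to $\Hom(V,W)$. The first application replaces the
simplicity of the top component of $W$. The second replaces the
Poincar\'e--Birkhoff--Witt basis, the cofreeness of $W$ and the minimal degree
argument.

The proof never uses that the grading of $\g$ has only three terms, so
$\alpha_{j_0}$ may be any simple root. Also, the triangular decomposition holds
whenever $q\ne0$ and all $q_i^2\ne1$. Proposition~\ref{theorem} and
Corollary~\ref{free} therefore hold for all such complex $q$, including roots of
unity, if the duals are taken with respect to the grading by the root lattice.

\section*{Appendix. Comparison of the two graded duals}

In \cite{SV} the module $V(\lambda)$ is graded, up to sign and a shift, by the
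number $r$ of factors $F_{j_0}$, and the dual is taken with respect to this
grading. It agrees with $\Gamma_\lambda$ because each homogeneous component has
finitely many weights. This fact is standard and serves only to match the
definitions. Here is a proof for $q\in(0,1)$.

For $i\ne j$ and $n\ge-a_{ji}$, the relation $\Sigma_{ji}=0$ shows by induction
that $F_j^nF_i$ is a linear combination of the $F_j^pF_iF_j^{n-p}$ with
$0\le p\le-a_{ji}$. So the vectors killed by a power of $F_j$ form a
$U^-$-stable subspace. It contains $v_\lambda$, and hence equals $V(\lambda)$.
The operator $E_j$ is locally nilpotent too, since the weights lie in
$\lambda-Q_+$. Thus $V(\lambda)$ is a sum of finite dimensional modules over
the copy of $U_{q_j}\mathfrak{sl}_2$ generated by $E_j,F_j,K_j^{\pm1}$.
Consequently the set of weights of each homogeneous component is stable under
the finite group $G$ generated by the reflections in the $\alpha_j$.

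A weight of the $r$-th component has the form $\nu=\nu_0-\sum n_j\alpha_j$,
where $\nu_0=\lambda-r\alpha_{j_0}$ and $n_j\in\mathbb Z_+$. Choose
$h\in\sum\mathbb QH_j$ with $\alpha_j(h)=1$ for all $j$. A $G$-invariant
functional vanishes on the $H_j$, so $\sum_{g\in G}(g\nu)(h)=0$. Every term of
this sum is at most $\nu_0(h)$. Therefore
\[
\sum n_j=\nu_0(h)-\nu(h)\le|G|\,\nu_0(h),
\]
and only finitely many $\nu$ occur.

\begin{thebibliography}{99}

\bibitem{B} J. Benner, {\it Codifferential calculi on quantum homogeneous
spaces}, arXiv:2606.09687.

\bibitem{Dr} V. G. Drinfeld, {\it Quantum groups}, Proc. ICM (Berkeley, 1986),
Amer. Math. Soc., 1987, 798--820.

\bibitem{HK} I. Heckenberger and S. Kolb, {\it Differential forms via the
Bernstein--Gelfand--Gelfand resolution for quantized irreducible flag
manifolds}, arXiv:math/0611507.

\bibitem{J} J. C. Jantzen. Lectures on Quantum Groups. Amer. Math. Soc., 1996.

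\bibitem{KS} A. Klimyk and K. Schm\"udgen. Quantum Groups and Their
Representations. Springer, 1997.

\bibitem{L} G. Lusztig. Introduction to Quantum Groups. Birkh\"auser, 1993.

\bibitem{Maj} S. Majid. Foundations of Quantum Group Theory. Cambridge Univ.
Press, 1995.

\bibitem{M} G. Maltsiniotis, {\it Le langage des espaces et des groupes
quantiques}, Comm. Math. Phys. {\bf 151} (1993), 275--302.

\bibitem{Sch} H.-J. Schneider, {\it Principal homogeneous spaces for arbitrary
Hopf algebras}, Israel J. Math. {\bf 72} (1990), 167--195.

\bibitem{SSV} S. Sinel'shchikov, A. Stolin and L. Vaksman, {\it Differential
calculi on some quantum prehomogeneous vector spaces}, arXiv:math/0606499.

\bibitem{SV} S. Sinel'shchikov and L. Vaksman, {\it On $q$-analogues of bounded
symmetric domains and Dolbeault complexes}, Math. Phys. Anal. Geom. {\bf 1}
(1998), 75--100; arXiv:q-alg/9703005.

\bibitem{Tak} M. Takeuchi, {\it Relative Hopf modules --- equivalences and
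freeness criteria}, J. Algebra {\bf 60} (1979), 452--471.

\bibitem{T} T. Tanisaki, {\it Differential calculus on quantized irreducible
flag manifolds}, arXiv:2609.13687.

\bibitem{V} L. L. Vaksman. Quantum Bounded Symmetric Domains. Amer. Math. Soc.,
2010; Russian version: arXiv:0803.3769.

\end{thebibliography}
\end{document}
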